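\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\nk}{\mathfrak n}
\newcommand{\ck}{\mathfrak c}
\newcommand{\dk}{\mathfrak d}
\newcommand{\rk}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\covN}{\mathrm{cov}(\mathrm{null})}
\newcommand{\zfc}{\textsf{ZFC}}
\newcommand{\BS}{\textsf{(BS)}}

\begin{document}

\title{Numerosities of point sets without special ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

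\begin{abstract}
Blass, Di Nasso and Forti obtained numerosities for sets of tuples of
natural numbers from quasi-selective ultrafilters, and asked what can be
done in \zfc\ alone. We construct in \zfc\ a numerosity whose values are
the non-negative part of a ring of hyperintegers. In their terminology,
gauge ideals exist. This numerosity violates their trichotomy axiom, so a
gauge ideal need not induce an equinumerosity. We obtain all of their
axioms if $\covN=\ck$ or $\min\{\dk,\rk\}=\ck$. The resulting
equinumerosities are not asymptotic for any height function, and they
exist in a model without P-points.
\end{abstract}

\maketitle

\section*{Introduction}

A numerosity is a notion of size that keeps the arithmetic of finite
counting and makes every proper subset smaller than the whole. Since the
work of V.~Benci and M.~Di Nasso \cite{bd}, the possibility of
\emph{subtracting} numerosities has been tied to special ultrafilters.
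A.~Blass, M.~Di Nasso and M.~Forti \cite{bdf} gave axioms for an
``equinumerosity'' of sets of tuples of natural numbers. They proved that
the \emph{asymptotic} equinumerosities correspond exactly to the
quasi-selective ultrafilters. These are P-points, so their existence is
not provable in \zfc\ \cite{wim}. The paper ends by asking for
equinumerosities that are not asymptotic for any height function, and
especially for ones that exist in \zfc. Its \emph{gauge ideals} were
introduced as a tool for this problem.

Two requirements must be kept apart. Suppose that $A$ is smaller than $B$.
The \emph{difference property} asks for a set whose size is the difference
of the two sizes, and this is what a gauge ideal provides. The
\emph{subset property} asks for a subset of $B$ with the size of $A$, and
this is what the axioms of \cite{bdf} demand. M.~Forti and G.~Morana
Roccasalvo \cite{fm} studied the first requirement on a larger class of
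point sets, and obtained it from selective ultrafilters. Forti \cite{fom}
left open whether the two requirements are equivalent. The preprint
\cite{df} announces a \zfc\ construction of ultrafilters giving the
difference property over lines of any cardinality. Over $\N$, however,
such an ultrafilter produces a P-point (Proposition \ref{eucl}), so that
route is not available in \zfc.

Here we obtain the difference property in \zfc, and we show that it does
not imply the subset property (Theorem \ref{thmA}). We then obtain the
subset property from a splitting principle that follows from each of
$\covN=\ck$ and $\min\{\dk,\rk\}=\ck$ (Theorem \ref{thmB}). This answers
the question on height functions under either hypothesis, and shows that
equinumerosities do not require P-points. We do not decide whether \zfc\
alone gives the subset property.

Our numerosities count tuples inside a hyperfinite set, as in
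\cite{arist,fm}. We also use two standard devices: iterated limits along
ultrafilters, and recursions of length $\ck$ that choose at each step a set
which is new over a small submodel. The main difficulty is that a difference
of two counts might be infinite and yet too small to be the count of any
set. We exclude this by congruences. The idea of using remainders to keep an
ordered ring discrete comes from A.~Wilkie's work on open induction
\cite{wil}.

Section \ref{nat} contains the definitions and the statements. Section
\ref{count} sets up an algebra of counting functions, and Section
\ref{gates} gives the congruence argument. The two theorems are proved in
Sections \ref{consA} and \ref{consB}. Section \ref{froq} discusses what
remains open. For cardinal characteristics we follow \cite{bl}.

\section{Natural numerosities}\label{nat}

A \emph{point set} is a subset of $\N^k$ for some $k\ge1$. Cartesian
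products are formed by concatenating tuples. An \emph{equinumerosity}
\cite{bdf} is an equivalence relation $\approx$ on point sets such that:
\begin{enumerate}
\item[\textsf{(E1)}] $A\approx B$ if and only if
$A\setminus B\approx B\setminus A$;
\item[\textsf{(E2)}] for all $A,B$, exactly one of these holds:
$A\approx B$, or a proper subset of $A$ is equivalent to $B$, or a proper
subset of $B$ is equivalent to $A$;
\item[\textsf{(E3)}] multiplying $A$ on either side by a singleton gives a
set equivalent to $A$;
\item[\textsf{(E4)}] if $A\approx A'$ and $B\approx B'$, then
$A\times B\approx A'\times B'$.
\end{enumerate}
A \emph{height function} is a finite-to-one map $\N\to\N$. Given one, let
$X_n$ be the set of tuples in $X$ all of whose entries have height at most
$n$. An equinumerosity is \emph{asymptotic} for this height function if $X$
is equivalent to a subset of $Y$ whenever $|X_n|\le|Y_n|$ for all $n$.

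Let $\Fin$ be the set of finite subsets of $\N$. An ultrafilter on $\Fin$ is
\emph{fine} if it contains every cone $\{H\mid P\subseteq H\}$, $P\in\Fin$.
For $X\subseteq\N^k$ put $c_X(H)=|X\cap H^k|$.

\begin{definition}
The \emph{natural numerosity} given by a fine ultrafilter $\U$ assigns to
$X$ the class $\nk(X)$ of $c_X$ in the ultrapower $\Z^{\Fin}/\U$.
\begin{itemize}
\item It has the \emph{difference property} if, whenever $\nk(A)<\nk(B)$,
there is a point set $C$ with $\nk(A)+\nk(C)=\nk(B)$.
\item It has the \emph{subset property} if, whenever $\nk(A)<\nk(B)$, there
is $C\subseteq B$ with $\nk(C)=\nk(A)$.
\end{itemize}
\end{definition}

The relation $\nk(A)=\nk(B)$ always satisfies \textsf{(E1)}, \textsf{(E3)}
and \textsf{(E4)}, and proper subsets have strictly smaller numerosity. So
this relation is an equinumerosity exactly when $\nk$ has the subset
property. The product of two numerosities is a numerosity. So is their sum:
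for $X\subseteq\N^k$ and $Y\subseteq\N^l$, take the union of
$\{0\}\times X\times\{0\}^l$ and $\{1\}\times Y\times\{0\}^k$.

\begin{theorem}[\zfc]\label{thmA}
There is a natural numerosity whose values are exactly the non-negative
elements of a subring of the ultrapower. In particular it has the difference
property. It can be chosen so that the subset property fails for two
subsets of $\N$.
\end{theorem}

Let $\mathcal R$ be the ring of formal series in noncommuting variables
$t_0,t_1,\dots$ with bounded degree and bounded integer coefficients. Call a
nonzero series \emph{positive} if it has no negative coefficient. A
two-sided ideal $\mathfrak I$ is a \emph{gauge ideal} \cite{bdf} if it
contains every $t_n-1$, it contains no positive series, and every series
outside $\mathfrak I$ is congruent to a positive series or to the negative
of one.

\begin{cor}[\zfc]\label{gauge}
There is a gauge ideal.
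\end{cor}

\begin{proof}
Evaluate each series at $t_n=1$ for $n\in H$ and $t_n=0$ for $n\notin H$,
and pass to the ultrapower of Theorem \ref{thmA}. This is a ring
homomorphism. It sends $S_X=\sum_{x\in X}t_{x_1}\cdots t_{x_k}$ to $\nk(X)$.
By fineness it sends each $t_n$ to $1$ and positive series to positive
elements. Every series is an integer combination of $1$ and the $S_X$, so
its image is $\pm\nk(X)$ for some $X$. Hence the kernel is a gauge ideal.
\end{proof}

Theorem 4.5 in the first arXiv version of \cite{bdf} asserts that every
gauge ideal induces an equinumerosity. The last sentence of Theorem
\ref{thmA} shows that this is not so. The proof given there removes from a
set $Y$ a set $Z$ that need not be contained in $Y$. The results of
\cite{bdf} on asymptotic equinumerosities are unaffected, since for them
\textsf{(E2)} is checked directly.

For the subset property we use the following principle of \emph{bounded
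splitting}.
\begin{itemize}
\item[\BS] Let fewer than $\ck$ infinite sequences be given, each consisting
of pairwise disjoint nonempty finite subsets of $\N$ of bounded size. Then
there is $S\subseteq\N$ such that each sequence has infinitely many terms
included in $S$ and infinitely many terms disjoint from $S$.
\end{itemize}

\begin{proposition}\label{bs}
If $\covN=\ck$ or $\min\{\dk,\rk\}=\ck$, then \BS\ holds.
\end{proposition}

\begin{proof}
For a single sequence, almost every $S$ works, by the Borel--Cantelli lemma.
This settles the first case. For the second, attach to each sequence an
interval partition of $\N$ in which every interval includes a term. By
\cite{kw}, given fewer than $\min\{\dk,\rk\}$ interval partitions, some set
includes infinitely many intervals of each and is disjoint from infinitely
many intervals of each.
\end{proof}

\begin{theorem}\label{thmB}
Assume \BS. Then there is a natural numerosity with the subset property,
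whose equinumerosity is not asymptotic for any height function.
\end{theorem}

Thus the theorem applies under Martin's Axiom, and in the Cohen, random,
Laver and Mathias models. P.~Borodulin-Nadzieja, J.~Cancino-Manr\'iquez and
A.~Morawski \cite[Section 7]{bcm} construct a model of $\ck=\aleph_2$ whose
extension by random reals has no P-points. After adding $\aleph_2$ random
reals we have $\covN=\ck$, which gives the following.

\begin{cor}
It is consistent that there is an equinumerosity although there are no
P-points, and hence no quasi-selective ultrafilters. \qed
\end{cor}

\section{The algebra of counting functions}\label{count}

Every $g:\Fin\to\Z$ has a unique expansion
$g(H)=\sum_{T\subseteq H}\hat g(T)$. Call $g$ a \emph{counting function} if
$\hat g$ is bounded and, for some $K\ge0$, vanishes on all sets with more
than $K$ elements. The least such $K$ is the \emph{degree} of $g$. The
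counting functions form a ring $\C$ of cardinality $\ck$ that contains every
$c_X$. Let $\C_\Q$ consist of their rational multiples.

\begin{definition}
A \emph{type} of size $m\ge1$ is an ultrafilter $q$ on $[\N]^m$ that
contains $\{F\mid\min F>n\}$ for every $n$. It acts on $\C$ and on $\C_\Q$
by
\[
(qg)(H)=\lim_{F\to q}g(H\cup F).
\]
\end{definition}

The limit exists because, for fixed $H$, only finitely many values occur.
We have
\[
\widehat{qg}(T)=\lim_{F\to q}\ \sum_{U\subseteq F}\hat g(T\cup U).
\]
So $q$ is a ring endomorphism of $\C$, and $q-1$ lowers positive degrees and
annihilates constants. Consequently $q$ is an automorphism, and
\begin{equation}\label{binom}
q^rg=\sum_{j\ge0}\binom rj(q-1)^jg\qquad(r\in\Z),
\end{equation}
where the sum is finite.

A \emph{word} is a finite product of types and their inverses, acting by
composition. It is \emph{positive} if no inverse occurs. By \eqref{binom},
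if $g(H)=c$ for all $H\supseteq P_0$, then the same is true of $\sigma g$
for every word $\sigma$. We call such a function $g$ \emph{eventually
constant}.

Write $\sigma\equiv\sigma'\pmod N$ if the two words are equal modulo the
normal subgroup generated by the $N$-th powers of types.

\begin{lemma}\label{cong}
If $\sigma\equiv\sigma'\pmod{K!\,N}$ and $g\in\C$ has degree at most $K$,
then $\sigma g-\sigma'g\in N\C$.
\end{lemma}

\begin{proof}
For $1\le j\le K$, the number $\binom{K!N}{j}$ is divisible by $N$. So
$q^{K!N}g-g\in N\C$ by \eqref{binom}. Words preserve $N\C$ and do not raise
degrees, and the lemma follows.
\end{proof}

Let $P\in\Fin$ and let $\sigma=q_1\cdots q_n$ be positive. The \emph{count}
of $g$ in $(P,\sigma)$ is
\[
\#g=(\sigma g)(P)=\lim_{F_1\to q_1}\cdots\lim_{F_n\to q_n}
g(P\cup F_1\cup\dots\cup F_n).
\]
We write $\#X$ for $\#c_X$. Given finitely many functions $g$, there is a
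finite $H\supseteq P$ with $g(H)=\#g$ for all of them. So, in checking the
finite intersection property of conditions on $H$, we may use pairs
$(P,\sigma)$ in place of finite sets.

It is useful to give names to the points being counted. The \emph{labels}
of $(P,\sigma)$ are the elements of $P$ and the pairs $(a,l)$, where
$a\le n$ and $l$ is at most the size of $q_a$. The label $(a,l)$ stands for
the $l$-th element of $F_a$. The \emph{trace} of a point set $X$ is the set
of those tuples of labels that stand for an element of $X$, for
$q_1$-almost all $F_1$, \dots, $q_n$-almost all $F_n$. Taking traces
commutes with Boolean operations, and the trace of $X$ has $\#X$ elements.
A label \emph{lies in} $S\subseteq\N$ if it belongs to the trace of $S$.

A \emph{small model} is an elementary submodel, of cardinality less than
$\ck$, of a fixed sufficiently large $H(\chi)$. Two types of the same size
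are \emph{$M$-equivalent} if they contain the same members of $M$.

\begin{lemma}\label{repl}
Let $M$ be a small model.
\begin{enumerate}
\item If $q\in M$ and $q'$ is $M$-equivalent to $q$, then
$(q')^rg=q^rg\in M$ for all $g\in\C\cap M$ and $r\in\Z$.
\item Let $\sigma=\rho\beta$ be positive, with all letters of $\beta$ in
$M$. Replacing letters of $\beta$ by $M$-equivalent types changes neither
the count of a function in $\C\cap M$ nor the trace of a point set in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\C\cap M$. For each $H$ and $v$, the set
$\{F\mid g(H\cup F)=v\}$ belongs to $M$. Hence $q'g=qg\in M$, and (1)
follows from \eqref{binom}. This also gives the assertion on counts.

For traces, let $Y\in M$ be a set of sequences $(F_1,\dots,F_n)$. Its
sections belong to $M$. So applying ``for $q'$-almost all $F_n$'' to $Y$
gives the same set as applying ``for $q$-almost all $F_n$'', and this set
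belongs to $M$. Now eliminate the quantifiers of $\beta$ from right to left.
\end{proof}

The next lemma allows us to make a count large unless the function is
eventually constant. It depends on the boundedness of the degree.

\begin{lemma}\label{dich}
Let $g\in\C_\Q$ be not eventually constant. Then there are $P_0\in\Fin$ and
types $q_1,\dots,q_y$ such that, for every finite $P\supseteq P_0$ and every
word $\rho$, the polynomial
\[
(u_1,\dots,u_y)\longmapsto(\rho\,q_1^{u_1}\cdots q_y^{u_y}g)(P)
\]
is not constant.
\end{lemma}

\begin{proof}
We may assume $g\in\C$. For $P\in\Fin$ put $g_P(H)=g(H\cup P)$. Then
$\hat g_P(T)$ equals $\sum_{U\subseteq P}\hat g(T\cup U)$ if
$T\cap P=\emptyset$, and equals $0$ otherwise. Choose $P_0$ so that the
degree $K$ of $g_{P_0}$ is as small as possible. By hypothesis $K\ge1$.

If some finite $P_1$ met every $K$-element set on which $\hat g_{P_0}$ is
nonzero, then $g_{P_0\cup P_1}$ would have smaller degree. So there is a
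type $q$ of size $K$ with $c=\lim_{F\to q}\hat g_{P_0}(F)\ne0$.

For nonempty $E\subseteq\{1,\dots,K\}$, let $q_E$ be the image of $q$ under
the map that keeps those elements of $F$ whose ranks are in $E$. Let
$q_\emptyset=1$. For $H\supseteq P_0$, inclusion and exclusion give
\[
\sum_E(-1)^{K-|E|}(q_Eg)(H)
=\lim_{F\to q}\sum_{T\subseteq H}\hat g_{P_0}(T\cup F)=c .
\]
Hence $\sum_E(-1)^{K-|E|}(\rho q_Eg)(P)=c\ne0$, and the numbers
$(\rho q_Eg)(P)$ are not all equal. Let $q_1,\dots,q_y$ list the $q_E$ with
$E\neq\emptyset$. These numbers are then the values of the polynomial at the
origin and at the unit vectors.
\end{proof}

\section{Gates and congruences}\label{gates}

We shall satisfy finitely many requirements at a time, by replacing letters
in a long positive word. A requirement asks that some set have the same
count as a given $f\in\C$. The points of $P$ cannot be moved, so this may be
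impossible when $\#f$ is small. In this section we show how to arrange that
$\#f$ is either large or equal to an integer fixed in advance.

Let $\Y$ be a family of pairwise disjoint nonempty finite sets, and put
\[
h_\Y(H)=|\{F\in\Y\mid F\subseteq H\}|.
\]
Only finitely many members of $\Y$ meet a given $H$. Hence $qh_\Y-h_\Y$ is a
constant for every type $q$.

\begin{definition}
A \emph{gate} over a small model $M$ consists of
\begin{itemize}
\item a function $h=h_\Y$ as above and a function $g\in\C\cap M$; we call
$e=h-g$ the \emph{equation} of the gate;
\item a nonempty finite set of \emph{keys}. A key is a pair $(p,p')$ of
types, both $M$-equivalent to one and the same type in $M$, such that $ph=h$
and $p'h=h+1$.
\end{itemize}
\end{definition}

Given a key, put $\theta(r)=p^{-r}(p')^r$ for $r\in\Z$. Then
$\theta(r)h=h+r$, and by Lemma \ref{repl}, $\theta(r)$ fixes every element of
$\C\cap M$.

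A \emph{plan} assigns to each \emph{stage} $i<\ck$ a small model $M_i$, a
function $f_i\in\C\cap M_i$, and a finite list of gates. The gates are
ordered by stage, and within a stage by their place in the list. We require
that the functions and keys of each gate belong to the model of every later
gate, and to $M_j$ for every later stage $j$.

Fix a plan, a finite set $s$ of stages, and $i\in s$. Let $e_1,\dots,e_n$ be
the equations of the gates that belong to stages in $s$ below $i$, in order.
A \emph{setting} is a choice of one key for each of these gates. Given a
setting and $r\in\Z^n$, put
\[
\Theta(r)=\theta_n(r_n)\cdots\theta_1(r_1).
\]
Then
\begin{equation}\label{tri}
\Theta(r)e_l=r_l+\theta_{l-1}(r_{l-1})\cdots\theta_1(r_1)e_l .
\end{equation}
Indeed, the last term is the sum of $h_l$ and a function in the model of the
$l$-th gate. So $\theta_l(r_l)$ adds $r_l$ to it. The result lies in the
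models of the later gates, and the remaining factors fix it.

By \eqref{binom}, $\Theta(r)g$ is a polynomial in $r$ with coefficients in
$\C_\Q$. So we can solve the triangular system $\Theta(r)e_l=0$ ($l\le n$)
formally, by elements $r_1^*,\dots,r_n^*$ of $\C_\Q$. Substituting them into
the polynomial $\Theta(r)f_i$ gives a function $f_i^*\in\C_\Q\cap M_i$. It
depends on $s$ and on the setting.

Let $b:\C\to\Z$ be a unital ring homomorphism, extended to $\C_\Q$. By
\eqref{tri} there is a unique $r^b\in\Z^n$ with $b(\Theta(r^b)e_l)=0$ for
all $l$. We have $r^b_l=b(r_l^*)$, and therefore
\begin{equation}\label{star}
b(f_i^*)=b(\Theta(r^b)f_i)\in\Z .
\end{equation}

\begin{lemma}\label{const}
For each $i$ there is an integer $\kappa_i$ such that, for every $s$ and
every setting, if $f_i^*$ is eventually constant then its eventual value is
$\kappa_i$.
\end{lemma}

\begin{proof}
Suppose that, for some $s$ and some setting, $f_i^*(H)=c$ for all
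$H\supseteq P_0$. By \eqref{star}, $c$ is an integer. Take $s'\supseteq s$
with any setting, and let $\Theta'$ and $f_i^{**}$ be the corresponding
objects. Given $H\supseteq P_0$, choose $r$ so that the homomorphism
$b(g)=(\Theta'(r)g)(H)$ annihilates all the equations for $s'$. Then
$b(f_i)=f_i^{**}(H)$.

Since $b$ annihilates the equations for $s$, we have $r^b=0$ for $s$. So
$b(f_i)=b(f_i^*)=c$, and $f_i^{**}$ has eventual value $c$. Two eventual
values can now be compared by passing to the union of the two sets of
stages. If there is no eventual value at all, take $\kappa_i=0$.
\end{proof}

\begin{proposition}\label{key}
Let $i\in s$. There are $P_0\in\Fin$ and types $q_1,\dots,q_y\in M_i$ with
the following property. Let $P\supseteq P_0$ be finite, let $\rho$ be a
positive word, and let $\eps$ and $L$ be positive integers. Then there are a
positive word $\tau=q_1^{u_1}\cdots q_y^{u_y}$, with exponents divisible by
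$\eps$, and a positive multiple $\eps'$ of $\eps$, such that
\[
(\sigma f_i)(P)=\kappa_i\qquad\text{or}\qquad|(\sigma f_i)(P)|\ge L
\]
for every word $\sigma$ that satisfies
\begin{enumerate}
\item[(a)] $\sigma\equiv\rho\,\tau\,\Theta(r)\pmod{\eps'}$ for some setting
and some $r\in\Z^n$;
\item[(b)] $\eps'$ divides $(\sigma e_l)(P)$ for $l=1,\dots,n$.
\end{enumerate}
Any positive multiple of $\eps'$ will do as well.
\end{proposition}

\begin{proof}
There are finitely many settings. For each setting in which $f_i^*$ is not
eventually constant, apply Lemma \ref{dich} inside $M_i$. Concatenate the
resulting lists of types. Let $P_0$ include the resulting finite sets, and
let it be so large that in the other settings $f_i^*(H)=\kappa_i$ for all
$H\supseteq P_0$.

Put $b(g)=(\rho\tau g)(P)$. In a setting of the first kind, $b(f_i^*)$ is a
nonconstant polynomial in $u=(u_1,\dots,u_y)$. Choose a vector in $\N^y$ at
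which the leading homogeneous part of each of these polynomials is nonzero.
Let $u$ be a large multiple of $\eps$ times this vector. Then in every
setting either $|b(f_i^*)|\ge L$ or $b(f_i^*)=\kappa_i$.

Let $N$ be a multiple of $\eps$ that exceeds $L+|b(f_i^*)|$ in every setting.
Let $K$ bound the degrees of $f_i,e_1,\dots,e_n$, and put
$\eps'=N(K!)^{n+1}$.

Suppose that (a) and (b) hold. By Lemma \ref{cong}, each $b(\Theta(r)e_l)$
is divisible by $N(K!)^n$. Induction on $l$, using \eqref{tri} and Lemma
\ref{cong}, gives
\[
r_l\equiv r_l^b\pmod{N(K!)^{n+1-l}}.
\]
So $\Theta(r)\equiv\Theta(r^b)\pmod{K!\,N}$. By Lemma \ref{cong} and
\eqref{star}, $(\sigma f_i)(P)$ is congruent to $b(f_i^*)$ modulo $N$. Hence
it either equals $b(f_i^*)$ or has absolute value at least $L$.
\end{proof}

\section{A construction of gauge ideals}\label{consA}

In this section we prove Theorem \ref{thmA}. Types of size one are
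identified with nonprincipal ultrafilters on $\N$.

Fix an almost disjoint family $\mathcal B$ of $\ck$ infinite subsets of
$\N$. Choose distinct $B,B'\in\mathcal B$, and types $q_B\ni B$ and
$q_{B'}\ni B'$ of size one. Enumerate $\C\times\N$ as
$\langle(f_i,t_i)\mid i<\ck\rangle$. We define a plan by recursion, giving
all models at stage $i$ cardinality at most $|i|+\aleph_0$.

Let $M_i$ contain $f_i$, $B$, $B'$, $q_B$, $q_{B'}$ and the sets and types
chosen earlier, and let it include the earlier models. A type $q$ of size
$m$ satisfies $qc_Y\ne c_Y$ for at most $m$ members $Y$ of $\mathcal B$. So
we can choose $B_i\in\mathcal B$ such that
\begin{equation}\label{fresh}
qc_{B_i}=c_{B_i}\quad\text{for every type }q\in M_i.
\end{equation}

By Posp\'i\v sil's theorem (see \cite[Section 9]{bl}) there is an
ultrafilter $p_i\ni B_i$ that is not generated by fewer than $\ck$ sets. Let
$M_i'\supseteq M_i$ be a small model containing $B_i$ and $p_i$. Since
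$p_i\cap M_i'$ does not generate $p_i$, some type $p_i'\ne p_i$ is
$M_i'$-equivalent to $p_i$. Choose $A_i\subseteq B_i$ with
$A_i\in p_i'\setminus p_i$. Stage $i$ has a single gate, over $M_i'$, with
equation $c_{A_i}-f_i$ and the single key $(p_i,p_i')$.

By \eqref{fresh}, the sets $B_i$ are distinct from each other and from $B$
and $B'$.

Consider the following conditions on $H\in\Fin$, where $v=c_B(H)$. In the
first one, $d=f_i(H)$, $a=c_{A_i}(H)$ and $t=t_i$.
\begin{enumerate}
\item[(1)$_i$] If $t=0$, $0\le d\le v^2$ and $d\ne\kappa_i$, then $a=d$.\\
If $t\ge1$ and $v^{t+1}\le d\le v^{t+2}$, then $0\le d-av^t\le v^{t+1}$.
\item[(2)] $|H|\le v^3$ and $c_{B'}(H)<v$.
\item[(3)$_X$] $c_X(H)\ne c_{B'}(H)$, where $X$ is a given subset of $B$.
\end{enumerate}

\begin{lemma}\label{fipA}
Any finitely many of these conditions hold together for some $H$ in any
given cone.
\end{lemma}

\begin{proof}
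Let $s$ be the finite set of stages involved. To simplify subscripts, number
its elements $1,\dots,m$ in increasing order. Choose $P$ in the given cone,
including the sets $P_0$ that Proposition \ref{key} provides for the stages
in $s$.

We choose numbers from the last stage to the first. Let $\eps_m>|P|$. Given
$\eps_j$, apply Proposition \ref{key} to stage $j$ with
$\rho=\tau_m\cdots\tau_{j+1}$ and $\eps=L=\eps_j$. It yields a word $\tau_j$
and a multiple $\eps_{j-1}$ of $\eps_j$. We take $\eps_{j-1}$ larger than
$m$ and larger than the number of labels of $(P,\tau_m\cdots\tau_j)$. Put
$W=25\eps_0^2$, and start from the word
\[
\sigma=(\tau_m\,p_m^W)\cdots(\tau_1\,p_1^W)\;q_B^{4\eps_0}\,q_{B'}^{2\eps_0}.
\]

For $j=1,\dots,m$ in turn, we shall replace $p_j^W$ by
$p_j^{W-r_j}(p_j')^{r_j}$ for some $0\le r_j\le W$. Whatever the $r_j$ are,
we have
\[
4\eps_0\le v=\#B\le5\eps_0,\qquad 2\eps_0\le\#B'\le3\eps_0,
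\]
and $\#X\in[0,\eps_0]\cup[4\eps_0,5\eps_0]$ for every $X\subseteq B$. The
number of labels is at most $mW+7\eps_0\le v^3$. So (2) and all the
conditions (3)$_X$ hold.

By Lemma \ref{repl}, the $j$-th replacement preserves the count of every
function in $M_j$. This includes $f_j$ and the functions mentioned in the
conditions and equations of earlier stages. It also increases $\#A_j$ by
exactly $r_j$. We choose $r_j$ so that (1)$_j$ holds and
\begin{equation}\label{congA}
\#A_j\equiv\#f_j\pmod{\eps_j}.
\end{equation}

Suppose that this has been done for the stages before $j$. Then
\[
\sigma\equiv\tau_m\cdots\tau_j\,\Theta(r_1,\dots,r_{j-1})\pmod{\eps_{j-1}},
\]
and the counts of the earlier equations are divisible by $\eps_{j-1}$. By
Proposition \ref{key}, the number $d=\#f_j$ satisfies $d=\kappa_j$ or
$|d|\ge\eps_j$.

Before the $j$-th replacement we have $\#A_j\le\eps_j$. Indeed, by
\eqref{fresh}, almost disjointness, and $A_j\notin p_j$, only $P$ and
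$\tau_m\cdots\tau_{j+1}$ can have labels in $A_j$. Since $v^2\le W$, we can
therefore give $\#A_j$ any integer value in $[\eps_j,v^2]$.

If the hypothesis of (1)$_j$ holds with $t=0$, we choose the value $d$. If
it holds with $t\ge1$, we choose the integer in $(d/v^t-\eps_j,\,d/v^t]$
that is congruent to $d$ modulo $\eps_j$. This is possible because
$2\eps_j\le v\le d/v^t\le v^2$. Then
$0\le d-v^t\cdot\#A_j<\eps_jv^t\le v^{t+1}$. If the hypothesis fails, we
choose $r_j<\eps_j$ so as to satisfy \eqref{congA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{fipA}, there is a fine ultrafilter $\U$ containing the sets
defined by all the conditions. Let $R$ be the image of $\C$ in the
ultrapower, and now write $v=\nk(B)$. By (2), every element of $R$ is
bounded by a power of $v$. We show by induction on $t$ that every $d\in R$
with $0\le d\le v^{t+2}$ is a numerosity. Choose $i$ such that $t_i=t$ and
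$f_i$ represents $d$.

If $t=0$, then by (1)$_i$ either $d=\nk(A_i)$ or $d$ is the natural number
$\kappa_i$. If $t\ge1$, we may assume $d\ge v^{t+1}$. Then
$d-\nk(A_i\times B^t)$ lies in $[0,v^{t+1}]$, so it is a numerosity by
induction. Hence so is $d$.

Finally, $\nk(B')<\nk(B)$ by (2), and no $X\subseteq B$ has
$\nk(X)=\nk(B')$, by (3)$_X$.
\end{proof}

\section{A construction of equinumerosities}\label{consB}

We now assume \BS\ and prove Theorem \ref{thmB}. The sets with prescribed
counts must this time be found inside a given set, where we cannot keep a
large reserve of points for them. Instead we move the points that are
already present.

\begin{lemma}\label{split}
For every small model $M$ there is $S\subseteq\N$ with the following
property. Each type $q\in M$ has $M$-equivalent types $q^+$ and $q^-$, where
$q^+$ concentrates on subsets of $S$ and $q^-$ on sets disjoint from $S$.
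\end{lemma}

\begin{proof}
For each $Y\in M$ that belongs to some type, choose an infinite sequence of
pairwise disjoint members of $Y$. Apply \BS\ to these sequences. If $q\in M$
is a type, then every member of $q\cap M$ contains infinitely many pairwise
disjoint subsets of $S$. So $q\cap M$ extends to a type concentrating on
subsets of $S$. The same argument applies to $\N\setminus S$.
\end{proof}

\subsection*{The plan}
Enumerate as $\langle(C_i,f_i)\mid i<\ck\rangle$ all pairs consisting of an
infinite point set and a counting function. We describe stage $i$, writing
$C=C_i\subseteq\N^k$ and $f=f_i$. All models at this stage have cardinality
at most $|i|+\aleph_0$. Let $M_i$ contain $C$, $f$ and a fixed type $q_0$ of
size one, and let it include all earlier models.

By the $\Delta$-system lemma there are tuples $x^\nu\in C$ ($\nu\in\N$)
whose sets of entries have the form $U\cup F_\nu$. Here $U$ is finite, and
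the $F_\nu$ are nonempty, of equal size, and disjoint from each other and
from $U$. Choose these objects in $M_i$, together with a type $q$
concentrating on $\{F_\nu\mid\nu\in\N\}$.

Put $M^0=M_i$. Given $M^t$, choose a set $S_t$ by Lemma \ref{split}, and fix
copies $p^+,p^-$ of every type $p\in M^t$. Let $M^{t+1}\supseteq M^t$ be a
small model containing $S_t$ and all these copies. Put
\[
C'=C\setminus\{x^\nu\mid F_\nu\subseteq S_0\}.
\]
Let $Z_1,\dots,Z_z$ list the finite Boolean algebra of subsets of $C'$
generated by the sets $\{x\in C'\mid x_j\in S_t\}$, for $j\le k$ and
$1\le t\le2k$. We continue the chain of models up to $M^{2k+z+1}$.

For $l=1,\dots,z$ put
\[
\Y_l=\{F_\nu\mid F_\nu\subseteq S_0\cap S_{2k+l}\},\qquad
Z_l^*=Z_l\cup\{x^\nu\mid F_\nu\in\Y_l\}\subseteq C .
\]
The $l$-th gate of the stage is over $M^{2k+l}$, and its equation is
\[
e_l=h_{\Y_l}+c_{Z_l}-f .
\]
Note that $e_l(H)=c_{Z_l^*}(H)-f(H)$ whenever $H\supseteq U$. The keys of
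this gate are the pairs $(p^-,p^+)$, formed with respect to $S_{2k+l}$. Here
$p$ ranges over the finitely many types obtained from $q$ by taking the plus
copy for $S_0$, and then either copy for each of $S_1,\dots,S_{2k+l-1}$.
Every such $p$ belongs to $M^{2k+l}$ and concentrates on
$\{F_\nu\mid F_\nu\subseteq S_0\}$. So these pairs are indeed keys.

Consider the following conditions on $H\in\Fin$.
\begin{enumerate}
\item[(4)$_i$] If $0\le2f_i(H)\le c_{C_i}(H)$ and $f_i(H)\ne\kappa_i$, then
$f_i(H)=c_{Z_l^*}(H)$ for one of the sets $Z_l^*$ of stage $i$.
\item[(5)$_G$] $2c_G(H)\le|H|$, where $G\subseteq\N^2$ is the graph of a
given injection $\N\to\N$ without fixed points.
\end{enumerate}
We shall show that finitely many of them can be satisfied in any cone.

\subsection*{The initial word}
Let $s$ be the finite set of stages involved, numbered $1,\dots,m$ as
before. Write $k_j$ and $q_{(j)}$ for the dimension $k$ and the type $q$ of
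stage $j$. Choose $P$ in the given cone, including the sets $U$ of these
stages and the sets $P_0$ of Proposition \ref{key}.

The constants implied by $O(\cdot)$ will depend only on $s$ and on the types
supplied by that proposition. In particular, all letters used below have
size $O(1)$. Every $\eps_j$ is taken to be large in terms of these
constants.

Let $\eps_m>|P|$. Given $\eps_j$, put $w_j=\eps_j^{k_j+2}$, and apply
Proposition \ref{key} to stage $j$ with
\[
\rho=\pi_m\cdots\pi_{j+1}\,q_{(j)}^{w_j},\qquad\eps=\eps_j,\qquad
L=\eps_j^{k_j+3}.
\]
It yields $\tau_j$ and a multiple $\eps_{j-1}$ of $\eps_j$. Put
$\pi_j=q_{(j)}^{w_j}\tau_j$, and take $\eps_{j-1}$ larger than the number of
labels of $(P,\pi_m\cdots\pi_j)$. We start from the word
\[
\sigma=\pi_m\cdots\pi_1\,q_0^{\eps_0}.
\]

Letters will only be replaced by letters of the same size. Let $G$ be as in
(5)$_G$. A pair in the trace of $G$ has both labels in $P$, or both in one
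letter of size at least two. There are at most $\eps_0$ such labels, and
each is the first entry of at most one pair. There are at least $\eps_0$
other labels. So all the conditions (5)$_G$ hold throughout.

We treat the stages $j=1,\dots,m$ in turn. Before stage $j$ the word has the
form $\sigma=\pi_m\cdots\pi_j\beta$, and the following hold.
\begin{enumerate}
\item[(i)] The word $\beta$ is a product of positive powers of types in
$M_j$. All but $O(1)$ of the exponents are divisible by $\eps_{j-1}$.
\item[(ii)] $\beta\equiv\Theta(r)\pmod{\eps_{j-1}}$ for some setting of the
gates of the earlier stages and some $r$.
\item[(iii)] The counts of the equations of these gates are divisible by
$\eps_{j-1}$.
\item[(iv)] The conditions (4) of the earlier stages are satisfied.
\end{enumerate}
This is true for $j=1$, with $\beta=q_0^{\eps_0}$.

\subsection*{One stage}
Assume (i)--(iv) for $j$. We return to the notation of the plan for this
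stage, and write $\eps=\eps_j$ and $d=\#f$. By Proposition \ref{key},
\begin{equation}\label{large}
d=\kappa_j\qquad\text{or}\qquad|d|\ge\eps^{k+3}.
\end{equation}

Cut $\pi_j\beta$ into \emph{units}, that is, powers $p^\eps$ of single
types, and $O(1)$ powers with exponent less than $\eps$. A label of
$(P,\sigma)$ is \emph{free} if it belongs to no unit. The number of free
labels plus the number of labels of any one unit is at most some
$\lambda=O(\eps)$.

We perform steps $t=0,1,\dots,2k+z$. At step $t\le2k$, each unit $p^\eps$ is
replaced either by $(p^+)^\eps$ or by $(p^-)^\eps$, with the copies chosen
for $S_t$. We say that the unit is switched \emph{on} or \emph{off}. Before
step $t$, all letters to the right of $\pi_m\cdots\pi_{j+1}$ belong to
$M^t$. So, by Lemma \ref{repl}, step $t$ preserves the counts and traces of
objects in $M^t$. After the step, the labels lying in $S_t$ are those of the
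units switched on, together with a set of free labels that does not depend
on the switching.

At step $0$ we switch on exactly the $\eps^{k+1}$ units of $q^{w_j}$. Then
$O(\eps^{k+2})$ labels lie in $S_0$, and so
\begin{equation}\label{Cprime}
\#C'\ge\#C-O(\eps^{k+2}).
\end{equation}

Steps $1,\dots,2k$ give a subset of $C'$ approximately the required count.
Call a coordinate \emph{thin} for $X\subseteq\N^k$ if at most $\lambda$
labels occur in that coordinate in the trace of $X$.

\begin{lemma}\label{approx}
Let $1\le a\le k+1$, and suppose that steps $0,\dots,2a-2$ have been
performed. Let $X\in M^{2a-1}$ be one of $Z_1,\dots,Z_z$, and suppose that
the coordinates $1,\dots,a-1$ are thin for $X$. Let $0\le d'\le\#X$. Then
steps $2a-1,\dots,2k$ can be performed so that some $Z_l\subseteq X$
satisfies $0\le d'-\#Z_l\le\lambda^k$.
\end{lemma}

\begin{proof}
We use downward induction on $a$. If $a=k+1$, then $\#X\le\lambda^k$, and
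the empty set works.

Let $a\le k$, and put $S=S_{2a-1}$. Number the units $1,\dots,y$. Let $v_n$
be the number of tuples in the trace of $X$ whose $a$-th entry belongs to
one of the first $n$ units or is a free label lying in $S$. Thus
$v_0\le\dots\le v_y$. If exactly the first $n$ units are switched on at step
$2a-1$, then the set $X_S=\{x\in X\mid x_a\in S\}$ has count $v_n$. We
define disjoint subsets $Y$ and $X'$ of $X$ by cases.
\begin{itemize}
\item If $d'<v_0$, switch all units off at steps $2a-1$ and $2a$. Put
$Y=\emptyset$ and $X'=X_S$.
\item If $d'\ge v_y$, switch all units on at both steps. Put $Y=X_S$ and
$X'=X\setminus Y$.
\item If $v_n\le d'<v_{n+1}$, switch on the first $n$ units at step $2a-1$,
and only unit $n+1$ at step $2a$. Put $Y=X_S$ and
$X'=\{x\in X\setminus Y\mid x_a\in S_{2a}\}$. Then $\#X'\ge v_{n+1}-v_n$.
\end{itemize}
In every case $Y,X'\in M^{2a+1}$ and $0\le d'-\#Y\le\#X'$. The $a$-th
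entries in the trace of $X'$ are free labels or labels of a single unit. So
the coordinates $1,\dots,a$ are thin for $X'$. Apply the induction
hypothesis to $X'$ and $d'-\#Y$, and add $Y$ to the resulting set.
\end{proof}

Suppose that the hypothesis of (4)$_j$ holds. By \eqref{large} and
\eqref{Cprime}, we have $\eps^{k+3}\le d\le\#C'$. Apply Lemma \ref{approx}
with $a=1$, $X=C'$ and $d'=d-\eps^{k+1}$. It gives an index $l_0$ with
\begin{equation}\label{near}
d-\#Z_{l_0}=\eps^{k+1}+O(\eps^k).
\end{equation}
If the hypothesis of (4)$_j$ fails, perform steps $1,\dots,2k$ arbitrarily,
and leave $l_0$ undefined.

The remaining steps make the count exact. The $\eps^{k+1}$ units that came
from $q^{w_j}$ now have at most $4^k$ different types. Choose a most
frequent type, and divide the units of that type into $z$ groups of nearly
equal size. Arrange this so that group $l+1$ lies entirely to the left of
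group $l$. Since $\eps$ is large, each group contains more than
$3\eps^{k+1}$ letters.

For $l=1,\dots,z$, step $2k+l$ is as follows. First switch all units off
with respect to $S_{2k+l}$. Then only free labels lie in $S_{2k+l}$, so
$\#h_{\Y_l}=O(\eps)$. All letters of group $l$ now equal $p^-$, for some key
$(p^-,p^+)$ of the $l$-th gate. Next replace $r$ of these letters by $p^+$,
using whole units and the right-hand end of one further unit. The labels of
that last unit count as free from now on, so there are still $O(\eps)$ free
labels.

By Lemma \ref{repl}, this step preserves the count of every function in
$M^{2k+l}$. The replacement of the $r$ letters increases $\#e_l$ by exactly
$r$. We choose $r$ as follows.
\begin{itemize}
\item If $l=l_0$, take $r=d-\#Z_l-\#h_{\Y_l}$, with the counts computed just
before the replacement. By \eqref{near}, $0\le r\le2\eps^{k+1}$, so the
group has enough letters. Afterwards $\#e_l=0$, that is, $\#Z_l^*=d$.
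\item Otherwise take $0\le r<\eps$ so that $\eps$ divides $\#e_l$.
\end{itemize}
Later steps preserve these counts. So (iii) and (iv) hold for $j+1$.

Replacing one unit by another does not change a word modulo $\eps$. The
partly replaced unit of group $l$ is $(p^-)^{\eps-r'}(p^+)^{r'}$, where
$0\le r'<\eps$, and this is congruent to $\theta(r')$ modulo $\eps$. These
factors occur in the order required by the definition of $\Theta$, to the
left of the factors coming from earlier stages. Hence (i) and (ii) also hold
for $j+1$, with $\beta$ now denoting everything to the right of
$\pi_m\cdots\pi_{j+1}$.

After stage $m$, all the given conditions are satisfied.

\begin{proof}[Proof of Theorem \ref{thmB}]
We have shown that there is a fine ultrafilter $\U$ containing the sets
defined by all the conditions (4)$_i$ and (5)$_G$.

Let $\nk(A)<\nk(C)$. If $C$ is finite, then so is $A$, and the required
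subset clearly exists. Let $C$ be infinite. One of the functions $c_A$ and
$c_C-c_A$ represents an element $d$ with $0\le2d\le\nk(C)$. Call this
function $f$, and let $(C,f)=(C_i,f_i)$. If $d=\kappa_i$, then $d$ is the
numerosity of a finite subset of $C$. Otherwise (4)$_i$ gives
$d=\nk(Z_l^*)$ for some $l$, since there are only finitely many
possibilities for $l$. In either case, the subset obtained or its complement
in $C$ has numerosity $\nk(A)$. So the subset property holds.

Finally, let a height function be given, and list $\N$ as $a_0,a_1,\dots$ in
order of nondecreasing height. Put $G=\{(a_n,a_{n+1})\mid n\in\N\}$ and
$X=\N\setminus\{a_0\}$. Then $|X_n|=|G_n|$ for all $n$. If the
equinumerosity were asymptotic for this height function, we would have
$\nk(G)\ge\nk(\N)-1$. But (5)$_G$ gives $2\nk(G)\le\nk(\N)$, and $\nk(\N)$
is infinite.
\end{proof}

\section{Final remarks and open questions}\label{froq}

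The ring in Theorem \ref{thmA} is only required to be a subring of the
ultrapower. This restriction cannot be removed in \zfc. If every
non-negative element of the ultrapower is a numerosity, then every function
$\Fin\to\N$ is nondecreasing with respect to inclusion on some set in $\U$.
Fine ultrafilters with this last property are called \emph{Euclidean} in
\cite{df}.

\begin{proposition}\label{eucl}
If there is a Euclidean ultrafilter on $\Fin$, then there is a P-point.
\end{proposition}

\begin{proof}
Let $\U$ be Euclidean, and put $\mu(H)=\min(\N\setminus H)$. The image
$\mathcal V$ of $\U$ under $\mu$ is nonprincipal, because $\U$ is fine. Let
$g:\N\to\N$ be constant on no set in $\mathcal V$. Choose $X\in\U$ on which
$g\circ\mu$ is nondecreasing.

For each $n$ there is a nonempty $H_n\in X$ with $g(\mu(H_n))>n$. If
$H\in X$ and $\mu(H)>\max H_n$, then $H\supseteq H_n$, and so
$g(\mu(H))>n$. Thus $g$ is finite-to-one on $\mu[X]\in\mathcal V$.
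\end{proof}

Our proofs avoid this obstruction because counting functions of point sets
have bounded degree. They do not apply to the sets of unbounded dimension
allowed in \cite{fm}.

The main question left open is whether \zfc\ proves that there is an
equinumerosity in the full sense of \textsf{(E1)}--\textsf{(E4)}. By Theorem
\ref{thmB} and \cite{bdf}, a model without one must have no quasi-selective
ultrafilter, and must satisfy both $\covN<\ck$ and $\min\{\dk,\rk\}<\ck$.
The Silver model, which has no P-points \cite{cg}, is a natural test case.
We used \BS\ only in Lemma \ref{split}. The conclusion of that lemma implies
$\rk=\ck$, so models of $\rk<\ck$ call for a different way of moving points.

\end{document}
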